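# High peaks of the derivative martingale of a multidimensional branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Summary.** The derivative martingale of a branching Brownian motion in $\mathbb R^d$ has a limit $Z(\theta)$ in almost every direction $\theta$. Graham, Mytnik and Ryzhik showed that $Z\notin L^{(d-1)/(d-2)}$ and asked whether this exponent is sharp. We prove that it is, and give a necessary and sufficient test for the integrability of $\Phi(Z)$, for every non-decreasing $\Phi$ and every $d\ge2$. For $d\ge3$, the rescaled area of $\{Z>x\}$ converges in law to a mixture of stable laws. We also find the Hausdorff dimensions of sets of exceptional directions. In particular, the martingale diverges on a set of dimension $d-2$.

## 1. Introduction

Let $d\ge2$. One particle starts from the origin of $\mathbb R^d$, moves as a standard Brownian motion, and splits into two at rate $1/2$. Its children behave independently in the same way. Let $\mathcal N_t$ be the population at time $t$, and $(\mathcal F_t)$ the natural filtration. For $u\in\mathcal N_t$ and $s\le t$, let $X_u(s)$ be the position of the ancestor of $u$ at time $s$.

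For $\theta$ in the unit sphere $\mathbb S$, the positions $V_u^\theta(t):=t-\theta\cdot X_u(t)$ form a one-dimensional branching Brownian motion in the boundary case. Set
$$I_t(\theta):=\min_{u\in\mathcal N_t}V^\theta_u(t),\qquad W_t(\theta):=\sum_{u\in\mathcal N_t}e^{-V_u^\theta(t)},\qquad Z_t(\theta):=\sum_{u\in\mathcal N_t}V_u^\theta(t)e^{-V_u^\theta(t)}.$$
Let $Z(\theta):=\lim_tZ_t(\theta)$ when this limit exists in $[0,\infty)$, and $Z(\theta):=0$ otherwise. By Lalley and Sellke [12], $\ln Z(\theta)$ is the random shift of the front in direction $\theta$. The function $Z$ also governs the directions of the farthest particles [4].

Stasiński, Berestycki and Mallein [17] proved that $Z\in L^1(\mathbb S)$ almost surely. Graham, Mytnik and Ryzhik [9] proved that almost surely $Z\notin L^{p_d}(U)$ for every non-empty open set $U$, where
$$p_d:=\frac{d-1}{d-2}\quad(d\ge3),\qquad p_2:=\infty .$$
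They left the sharpness of this threshold as an open question. (Their process is ours run at twice the speed, which does not change $Z$.) We answer it by finding the exact integrability of $Z$. Let
$$\Psi(y):=y^{1/p_d}\ \text{ if }d\ge3,\qquad \Psi(y):=\ln(1+y)\ \text{ if }d=2 .$$

**Theorem 1.1.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing. If*
$$\int_1^\infty\frac{\Psi(\Phi(x))}{x^2}\,dx<\infty,\tag{1.1}$$
*then $\int_{\mathbb S}\Phi(Z(\theta))\,d\theta<\infty$ almost surely. Otherwise, almost surely, $\int_U\Phi(Z(\theta))\,d\theta=\infty$ for every non-empty open $U\subset\mathbb S$.*

**Corollary 1.2.** *Almost surely, $Z\in L^p(\mathbb S)$ for all $p<p_d$. For $d\ge3$, the function $Z^{p_d}/\ln^q(2+Z)$ is almost surely integrable if and only if $q>p_d$. For $d=2$, the function $\exp(Z/\ln^q(2+Z))$ is almost surely integrable if and only if $q>1$.*

The next result gives the size of the high level sets. Let $\Lambda(x)$ be the area of $\{\theta:Z(\theta)>x\}$, let $\overline Z:=\int_{\mathbb S}Z(\theta)\,d\theta$, and let $\omega$ be the volume of the unit ball of $\mathbb R^{d-1}$.

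**Theorem 1.3.** *Let $d\ge3$ and $\alpha:=1/p_d$. For every $\lambda>0$,*
$$\lim_{x\to\infty}\mathbf E\big[e^{-\lambda x^{p_d}\Lambda(x)}\big]=\mathbf E\big[e^{-c_d\lambda^\alpha\overline Z}\big],\qquad c_d:=\frac{\Gamma(\frac d2-1)}{2\pi^{d/2}}\,\Gamma(1-\alpha)\,\omega^\alpha .$$

For a fixed direction, $I_t(\theta)-\frac32\ln t$ is tight [6], and $\liminf_t I_t(\theta)/\ln t=\frac12$ almost surely [10, 16]. Exceptional directions behave differently.

**Theorem 1.4.** *(i) For each $a\in(1-\frac d2,\frac12)$, the set $\{\theta:\liminf_{t\to\infty}I_t(\theta)/\ln t=a\}$ almost surely has Hausdorff dimension $d-2+2a$.*

*(ii) Almost surely, the set of $\theta$ for which $Z_t(\theta)$ has no finite limit is dense and has Hausdorff dimension $d-2$.*

**Remark 1.5.** The closest earlier work is [9]. It contains the observation that a radial excursion at time $t$ creates a peak of $Z$ of width about $t^{-1/2}$, and an integral test for such excursions, proved with the Fisher–KPP equation. We do not use its results, and Theorem 1.1 implies its non-integrability theorem. In dimension one, the link between a large value of $Z$ and a single low excursion appears in Madaule [13] and in Maillard and Pain [14].

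Our strategy is the one Chen [8], following Aïdékon [1], used to find the path to the leftmost particle of a branching random walk. One conditions on an atypical event, under which a spine describes the relevant trajectory, and then removes the conditioning by the branching property. Here the event is $\{Z(\theta)>x\}$. The duration and the transverse displacement of the path to the lowest particle determine a Gaussian profile of $Z$ around $\theta$. Removing the conditioning gives an asymptotically Poisson family of such peaks.

The upper bounds need control of all directions at once. We stop particles at a barrier and take second moments, as in [14]. We then use smoothness in the parameter, in the spirit of Biggins [5], at the angular scale $t^{-1/2}$.

Section 2 collects the spinal decompositions and moment estimates. Section 3 studies the atypical events. The three theorems are proved in Sections 4, 5 and 6.

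We write $\kappa:=(d-1)/2$, and $|\cdot|$ also denotes area on $\mathbb S$. A *cap* is a set $D(\theta,r):=\{\theta'\in\mathbb S:|\theta'-\theta|\le r\}$. Once $\theta$ is fixed, $z^\perp$ is the component of $z$ orthogonal to $\theta$. We set $V_u^*(s):=s-|X_u(s)|=\min_\theta V_u^\theta(s)$. Positive constants $c,C$ may change from line to line, and may depend on $d$ and on the parameter $A$ of Section 2.1.

## 2. Changes of measure and spinal decompositions

We use the following known results.

**Fact 2.1.** *Fix $\theta\in\mathbb S$.*

*(i) ([12]) Almost surely, $Z_t(\theta)\to Z(\theta)\in(0,\infty)$, $W_t(\theta)\to0$ and $I_t(\theta)\to\infty$.*

*(ii) ([3]; see [14] for this normalization) $x\mathbf P(Z(\theta)>x)\to1$ as $x\to\infty$.*

*(iii) ([17]) Almost surely, $\int_{\mathbb S}Z_t(\theta')\,d\theta'\to\overline Z<\infty$.*

By (i), for each $\theta$ and $t$ we have almost surely
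$$Z(\theta)=\sum_{u\in\mathcal N_t}Z_u(\theta),\qquad Z_u(\theta):=e^{-V^\theta_u(t)}Z^{(u)}(\theta),\tag{2.1}$$
where, given $\mathcal F_t$, the $Z^{(u)}$ are independent copies of the field $Z$.

This field is continuous in probability. Indeed, let $g:=\arctan Z$. Rotation invariance gives
$$\mathbf E|g(\theta)-g(\theta')|=\mathbf E\int_{SO(d)}|g(O\theta)-g(O\theta')|\,dO .$$
The inner integral tends to $0$ as $\theta'\to\theta$, since $g$ is an $L^1$-limit of continuous functions.

To compare directions, note that a particle located at $z$ at time $s$ satisfies
$$V^{\theta'}=V^\theta+\tfrac s2|\theta'-\theta|^2-(\theta'-\theta)\cdot(z-s\theta).\tag{2.2}$$

Under $\mathbf P^\theta$, let the *spine* $\xi$ be a Brownian motion with drift $\theta$, which gives birth at rate $1$ to independent branching Brownian motions. Then $V(s):=s-\theta\cdot\xi(s)$ is a standard Brownian motion independent of $\xi^\perp$. For a stopping time $\tau$ of the path, let $\mathcal L_\tau$ be the set of particles stopped at $\tau$. The spinal decomposition [7, 11] gives the many-to-one formula
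$$\mathbf E\sum_{u\in\mathcal L_\tau}e^{-V_u^\theta(\tau)}F(u)=\mathbf E^\theta[F(\xi);\,\tau<\infty].\tag{2.3}$$
Here $F\ge0$ may depend on the path up to $\tau$ and on the subtrees born along it.

We have $e^{|z|}\le C(1+|z|)^\kappa\int_{\mathbb S}e^{\theta\cdot z}d\theta$. Hence, for rotation-invariant $\tau$ and $F$,
$$\mathbf E\sum_{u\in\mathcal L_\tau}e^{-V_u^*(\tau)}F(u)\le C\,\mathbf E^\theta\big[(1+|\xi(\tau)|)^\kappa F(\xi);\,\tau<\infty\big].\tag{2.4}$$

We also need to bias by $Z(\theta)$. For $m>0$, define $\mathbf Q_m$ like $\mathbf P^\theta$, with one change: after its hitting time $\tau_m$ of $-m$, the process $V$ continues as $-m$ plus a three-dimensional Bessel process started from $0$. Let $(s_i)$ be the birth times along the spine, and $Z^{(i)}$ the limit fields of the corresponding subtrees. Under $\mathbf Q_m$, set
$$Z(\theta'):=\sum_ie^{\theta'\cdot\xi(s_i)-s_i}Z^{(i)}(\theta').\tag{2.5}$$

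**Proposition 2.2.** *Let $F\ge0$ be a functional of $Z(\theta)$ and of the field $Z$ modulo null sets. Then*
$$\mathbf E[Z(\theta)F]=\int_0^\infty\mathbf Q_m[F]\,dm .$$

*Proof.* For $a>0$, sum $(V_u^\theta(t)+a)e^{-V_u^\theta(t)}$ over the particles whose path has stayed above $-a$. By [11], this is a uniformly integrable martingale. Call its limit $Z^a$. Under $a^{-1}Z^a\cdot\mathbf P$, the spine branches at rate $1$, and $V+a$ is a three-dimensional Bessel process started from $a$. The transverse motions are unchanged.

Williams' decomposition at the minimum [15, Chapter VI] therefore gives $\mathbf E[Z^aF]=\int_0^a\mathbf Q_m[F]\,dm$, provided (2.5) holds under the biased law. By Fact 2.1(i), $Z^a\uparrow Z(\theta)$ as $a\to\infty$, which yields the formula.

It remains to check (2.5) for each fixed $\theta'$. The sequence $\max_{u\in\mathcal N_n}Z_u(\theta')$ is non-increasing. Given $\mathcal F_n$, it exceeds $\varepsilon$ with probability at most $CW_n(\theta')/\varepsilon$. So it tends to $0$ almost surely under $\mathbf P$, and hence under the biased law. Thus the spine's term in (2.1) vanishes in the limit. $\square$

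### 2.1. A barrier

For $A\ge1$, let $b(s):=A+\kappa\ln(1+s)$. Let $G_A^t$ be the event that $V_u^*(s)>-b(s)$ for all particles and all $s\le t$, and let $G_A:=\bigcap_tG_A^t$. By (2.4), $\mathbf P(G_A^c)$ is at most a dimensional constant times $\sup_s(1+s+b(s))^\kappa e^{-b(s)}$. Therefore
$$\lim_{A\to\infty}\mathbf P(G_A)=1.\tag{2.6}$$

Let $\zeta:=\inf\{s:V(s)\le-b(s)\}$. The function $b$ is positive, increasing and concave, and $\int_1^\infty b(s)s^{-3/2}ds<\infty$. For such a boundary, it is known [18] that
$$\mathbf P^\theta(\zeta>t)\le C(1+t)^{-1/2}.\tag{2.7}$$

For $K\ge1$, call $u\in\mathcal N_t$ *$K$-regular for $\theta$* if
$$V^\theta_u(t)\ge\sqrt t/K\quad\text{and}\quad|X_u(t)-t\theta|\le K\sqrt t .$$
We write $\sum_{\rm reg}$ and $\sum_{\rm irr}$ for sums over the regular and the other particles. We abbreviate $V_u:=V_u^\theta(t)$.

**Lemma 2.3.** *For $t\ge1$, $\mathbf E\big[\sum_u(\sqrt t+|V_u|)e^{-V_u};\,G_A^t\big]\le C$. Moreover,*
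$$\limsup_{t\to\infty}\mathbf E\Big[\sum\nolimits_{\rm irr}(\sqrt t+|V_u|)e^{-V_u};\,G_A^t\Big]\le C/K .$$

*Proof.* We use (2.3) and $V^*\le V^\theta$. By (2.7),
$$\mathbf E^\theta[V(t)^2;\,\zeta>t]\le\mathbf E^\theta[t\wedge\zeta]\le C\sqrt t .$$
Since $\xi^\perp$ is independent of $\zeta$, we also have $\mathbf E^\theta[|\xi(t)-t\theta|^2;\,\zeta>t]\le C\sqrt t$. The first claim follows from (2.7) and the Cauchy–Schwarz inequality.

If $|\xi(t)-t\theta|>K\sqrt t$, then $\sqrt t+|V(t)|\le2|\xi(t)-t\theta|^2/(K\sqrt t)$. This case contributes at most $C/K$. For the other case, the Markov property at time $t/2$ gives
$$\mathbf P^\theta\big(\zeta>t,\ V(t)<\sqrt t/K\big)\le Ct^{-1/2}\big(K^{-1}+b(t)t^{-1/2}\big),$$
and $|V(t)|\le\sqrt t$ on this event for large $t$. $\square$

### 2.2. A stopped martingale

Let $D$ be a cap or $\mathbb S$, and let $h,\beta\in\mathbb R$ and $s_0\ge0$. Stop each particle at the first time $s$ such that
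$$V^*_u(s)\le-b(s),\qquad\text{or}\qquad s\ge s_0\ \text{ and }\ \min_{\theta\in D}V_u^\theta(s)\le-h .$$
Particles that have not been stopped are *active*. Let $M_s(\theta)$ be the sum of $(V_u^\theta+\beta)e^{-V_u^\theta}$ over the active and the stopped particles at time $s$. Stopped particles are evaluated at their stopping times.

For smooth $f$ on $\mathbb S$ and $t\ge1$, set
$$[f]_t^2(\theta):=\sum_{j=0}^dt^{-j}|\nabla^jf(\theta)|^2 .$$
Fix a cover $\mathcal D_t$ of $\mathbb S$ by at most $Ct^\kappa$ caps of radius $t^{-1/2}$, with bounded overlap. The rescaled Sobolev inequality reads
$$\sup_{D'}f^2\le Ct^\kappa\int_{D'}[f]_t^2(\theta)\,d\theta,\qquad D'\in\mathcal D_t.\tag{2.8}$$

**Lemma 2.4.** *Let $t\ge1$, $\theta\in D$ and $s_0\le s_1\le s_2\le2t$. Then*
$$\mathbf E\big[[M_{s_2}-M_{s_1}]_t^2(\theta)\mid\mathcal F_{s_1}\big]\le C(1+|\beta-h|)^2e^h\,W^*_{s_1,t}(\theta),$$
*where*
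$$W^*_{s,t}(\theta):=\sum_{u\text{ active at }s}e^{-V_u^\theta(s)}\big(1+|X_u^\perp(s)|/\sqrt t\big)^{2d}.$$
*Moreover, $\mathbf E[W^*_{s_1,t}(\theta)]\le C(1+s_1)^{-1/2}$.*

*Proof.* The function $g(s,z)=(s-\theta\cdot z+\beta)e^{\theta\cdot z-s}$ and its derivatives in $\theta$ solve $\partial_sf+\frac12\Delta f+\frac12f=0$. For each such $f$, the sum over the stopped system is a martingale, with predictable bracket
$$\int\sum_{\rm active}\big(|\nabla_zf|^2+\tfrac12f^2\big)\,ds .$$

An active particle at a time $s\in[s_0,2t]$ satisfies $|z|\le Ct$ and $U:=V^\theta+h>0$. The gradient of $\theta\mapsto\theta\cdot z$ on the sphere has norm $|z^\perp|$, and the higher derivatives are $O(t)$. By the chain rule,
$$[g]_t^2+[\nabla_zg]_t^2\le C(1+|\beta-h|)^2(1+U)^2e^{-2V^\theta}\big(1+|z^\perp|/\sqrt t\big)^{2d}.$$

Apply (2.3) to each particle active at time $s_1$, keeping only the constraint that $U$ stays positive. One factor $e^{-V^\theta}$ is absorbed, and the other equals $e^he^{-U}$. The transverse motion is independent of $U$. The mean of the transverse factor is at most $C$ times its value at time $s_1$. Finally, for a Brownian motion $U$ started from $y>0$ and killed at $0$,
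$$\mathbf E_y\int(1+U_s)^2e^{-U_s}ds=\int_0^\infty2(y\wedge r)(1+r)^2e^{-r}dr\le C.\tag{2.9}$$
This proves the first claim. The second follows from (2.3) and (2.7). $\square$

## 3. Conditioning on the event $\{Z(\theta)>x\}$

The main result of this section describes the peak produced by the descendants of one particle. In its statement, $d\ge3$ and
$$T:=x^{2/(d-2)},\qquad\text{so that}\qquad T^{\kappa}=x^{p_d}=x\sqrt T.\tag{3.1}$$

For $\delta,v>0$ and $w\in\theta^\perp$, define
$$\mathcal A(\delta,v,w):=\omega\Big(\frac{2\mathbf e}{\delta+\tau}+\frac{|w+\sqrt\tau\,\mathbf g|^2}{(\delta+\tau)^2}\Big)^{\kappa}.$$
Here $\mathbf e$ is standard exponential, $\mathbf g$ is standard Gaussian in $\theta^\perp$, and $\tau$ is the hitting time of $-v$ by a standard Brownian motion. The three are independent. Thus $\mathcal A$ is the volume of the ball
$$\big\{q\in\theta^\perp:\ \mathbf e-\tfrac12(\delta+\tau)|q|^2+q\cdot(w+\sqrt\tau\,\mathbf g)>0\big\}.\tag{3.2}$$

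**Proposition 3.1.** *Let $t:=\delta T$. Let $z=z(x)$ satisfy $(t-\theta\cdot z)/\sqrt T\to v$ and $z^\perp/\sqrt T\to w$ as $x\to\infty$. Set $\widetilde Z(\theta'):=e^{\theta'\cdot z-t}Z(\theta')$ and $\widetilde\Lambda:=|\{\widetilde Z>x\}|$. Conditionally on $\widetilde Z(\theta)>x$, the variable $T^\kappa\widetilde\Lambda$ converges in law to $\mathcal A(\delta,v,w)$.*

*Proof. Step (I) (Change of measure).* Let $y:=t-\theta\cdot z+\ln x$. The conditioning event is $\{Z(\theta)>e^y\}$, and $y/\sqrt T\to v$. Let $f$ be continuous with values in $[0,1]$, and let $\chi(r):=e^{-r}\mathbf 1_{\{r>0\}}$. Write $m=y+j$ and $R:=e^{-m}Z(\theta)$. Proposition 2.2 gives
$$e^y\,\mathbf E\big[f(T^\kappa\widetilde\Lambda);\,Z(\theta)>e^y\big]=\int_{-y}^\infty\mathbf Q_{y+j}\big[f(T^\kappa\widetilde\Lambda)\chi(j+\ln R)\big]\,dj.\tag{3.3}$$

Fix $j$. Put $\rho(r):=V(\tau_m+r)+m$ and $r_i:=s_i-\tau_m$. By Williams' time reversal [15, Chapter VII], $\rho$ is a two-sided three-dimensional Bessel process whose negative side is run until its last visit to $m$. Hence
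$$R=\sum_{r_i>-\tau_m}e^{-\rho(r_i)}Z^{(i)}(\theta)$$
converges in law to the corresponding sum $R_\infty$ over the whole line. We have $0<R_\infty<\infty$, since $\rho(r)\ge|r|^{1/3}$ for large $|r|$ and $\mathbf E[Z(\theta)^{1/2}]<\infty$.

For fixed $k$, the spine up to time $\tau_{m-k}$ determines $(\tau_m/T,\,\xi^\perp(\tau_m)/\sqrt T)$ up to $o(1)$ in probability. The subsequent increments and subtrees are independent of this piece. They determine $R$ up to an error that vanishes in probability as $k\to\infty$. Therefore
$$\big(R,\ \tau_m/T,\ \xi^\perp(\tau_m)/\sqrt T\big)\longrightarrow(R_\infty,\ \tau,\ \sqrt\tau\,\mathbf g)\quad\text{in law},\tag{3.4}$$
with $R_\infty$ independent of $(\tau,\mathbf g)$.

*Step (II) (The profile).* Let $s(r):=t+\tau_m+r$ and $Y(r):=z+\xi(\tau_m+r)-s(r)\theta$. Then
$$Y(r)=(\ln x+j-\rho(r))\theta+z^\perp+\xi^\perp(\tau_m+r).$$
By (2.2) and (2.5),
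$$\frac{\widetilde Z(\theta')}x=\sum_i\exp\Big(j-\rho(r_i)-\tfrac12s(r_i)|\theta'-\theta|^2+(\theta'-\theta)\cdot Y(r_i)\Big)Z^{(i)}(\theta').\tag{3.5}$$

We have $s(r)\ge\max(\delta T,r)$, and both $\tau_m/T$ and $|Y(0)|^2/T$ are tight. Combine this with the law of the iterated logarithm and the growth of $\rho$. With probability tending to one as $K\to\infty$, uniformly in large $x$, we get
$$\rho(r)\ge|r|^{1/3}-K\quad\text{and}\quad|Y(r)|^2\le Ks(r)\ln(2+|r|)\qquad\text{for all }r\ge-\tau_m .$$
On this event, the inequality $(\theta'-\theta)\cdot Y\le s|\theta'-\theta|^2/4+|Y|^2/s$ bounds the $i$-th term of (3.5) by
$$e^{j+K}e^{-\delta T|\theta'-\theta|^2/4}\,(2+|r_i|)^Ke^{-|r_i|^{1/3}}Z^{(i)}(\theta').$$

Take moments of order $1/2$, and write $q:=\sqrt T(\theta'-\theta)$. As $\ell\to\infty$, uniformly in $x$, the directions with $|q|>\ell$ make a negligible contribution to $T^\kappa\widetilde\Lambda$. Likewise, the terms with $|r_i|>\ell$ are negligible in probability in (3.5), uniformly in $\theta'$.

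In the remaining terms, we may replace $s(r_i)$ and $Y(r_i)$ by $s(0)$ and $Y(0)$. By continuity in probability, we may also replace $Z^{(i)}(\theta')$ by $Z^{(i)}(\theta)$. Thus
$$\frac{\widetilde Z(\theta')}x-e^jR\exp\Big(-\frac{s(0)}{2T}|q|^2+q\cdot\frac{Y(0)}{\sqrt T}\Big)\longrightarrow0$$
in probability, at a rate uniform over bounded $q$. By Fubini's theorem, the convergence also holds locally in measure in $q$.

The limiting profile equals $1$ only on a null set. So, jointly with (3.4), $T^\kappa\widetilde\Lambda$ converges in law to the volume of (3.2) with $\mathbf e$ replaced by $j+\ln R_\infty$.

*Step (III) (Integration in $j$).* The integrand in (3.3) thus converges for all but countably many $j$. The change of variable $j\mapsto j+\ln R_\infty$ shows that the integral of its limit is $\mathbf E f(\mathcal A)$. By Fatou's lemma, the lower limit of (3.3) is at least $\mathbf Ef(\mathcal A)$. The same holds for $1-f$. Since $e^y\mathbf P(Z(\theta)>e^y)\to1$, the proposition follows. $\square$

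We next show that high peaks do occur. From here on, $d\ge2$.

**Lemma 3.2.** *Let $y>0$, and let $E$ be a set of paths stopped at $\tau_y$, with $p:=\mathbf P^\theta(E)>0$. With probability at least $pe^{-2/p}e^{-y}$, some particle reaches $V^\theta=-y$ along a path in $E$.*

*Proof.* By (2.3), a subtree born at height $r$ above $-y$ reaches $-y$ with probability at most $e^{-r}$. Apply (2.3) to the event that the path lies in $E$ and that no subtree born along it reaches $-y$. At most one particle of $\mathcal L_{\tau_y}$ has this property. So the desired probability is at least
$$e^{-y}\,\mathbf E^\theta\Big[\exp\Big(-\int_0^{\tau_y}e^{-y-V(s)}ds\Big);\,E\Big].$$
The integral has mean $\int_0^\infty2(y\wedge r)e^{-r}dr\le2$. Jensen's inequality, conditionally on $E$, concludes the proof. $\square$

Call $\theta_0$ a *$(t,x)$-peak* if some particle $u$ splits at a time $s\in(t,2t]$ with
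$$V_u^\theta(s)\le-\ln x\qquad\text{for all }\theta\in D(\theta_0,t^{-1/2}).$$

**Proposition 3.3.** *Let $t_n:=2^n$, with $n$ in an infinite set of positive integers. Let $D_n$ be deterministic caps, and let $x_n\in[t_n^{-d},t_n^d]$. If*
$$\sum_n|D_n|\,t_n^{\kappa-1/2}/x_n=\infty,$$
*then almost surely $D_n$ contains a $(t_n,x_n)$-peak for infinitely many $n$.*

*Proof.* Let $B_n\in\mathcal F_{2t_n}$ be the event that $D_n$ contains such a peak. Let $a_n:=\min(1,|D_n|t_n^{\kappa-1/2}/x_n)$, so that $\sum a_n=\infty$. Fix $\varepsilon>0$. In this proof constants may depend on $\varepsilon$, and we write $t,x,D$ for $t_n,x_n,D_n$.

We have $\sqrt t\sum_{\rm reg}e^{-V_u}\ge K^{-1}\sum_{\rm reg}V_ue^{-V_u}$. By Fact 2.1(i), (2.6) and Lemma 2.3, there are $K$ and $\eta>0$ such that, for large $t$ and each $\theta$,
$$\mathbf P\Big(\sqrt t\sum\nolimits_{\rm reg}e^{-V_u}<\eta\Big)\le\varepsilon/2 .$$
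With probability at least $1-\varepsilon$, the opposite inequality therefore holds on half of $D$.

The directions in $D$ for which $u$ is regular form a compact set of area at most $Ct^{-\kappa}$. When this set is non-empty, let $\theta_u$ minimize $V_u^\theta(t)$ on it. Integrating over $D$, we obtain that with probability at least $1-\varepsilon$,
$$\sum_ue^{-V_u^{\theta_u}(t)}\ge c\,|D|\,t^{\kappa-1/2}.\tag{3.6}$$

Apply Lemma 3.2 to the subtree of each such $u$, in direction $\theta_u$, with
$$y:=V_u^{\theta_u}(t)+\ln x+K+4,\qquad E:=\{\tau_y\le t-1,\ |\xi^\perp(\tau_y)|\le\sqrt t\}.$$
For large $t$ we have $0<y\le2K\sqrt t$, so $p\ge c$. With probability at least $c$, the first successful particle then splits within one unit of time, having moved by at most $1$.

At that time $s$, its position $z$ satisfies $V^{\theta_u}\le-\ln x-K-3$ and $|z-s\theta_u|\le(K+2)\sqrt t$. By (2.2), $\theta_u$ is a $(t,x)$-peak. The subtrees are independent given $\mathcal F_t$, so (3.6) yields
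$$\mathbf P\big(\mathbf P(B_n\mid\mathcal F_{t_n})<ca_n\big)\le\varepsilon\qquad\text{for large }n .$$

Call the event in this display $F_n$. By Fatou's lemma, the lower limit of $\sum_{n\le N}a_n\mathbf 1_{F_n}/\sum_{n\le N}a_n$ has mean at most $\varepsilon$. Hence $\sum_n\mathbf P(B_n\mid\mathcal F_{t_n})=\infty$ with probability at least $1-2\varepsilon$, and so almost surely. Lévy's conditional Borel–Cantelli lemma completes the proof. $\square$

## 4. Proof of Theorem 1.1

Let $x$ be large. Consider the martingale of Section 2.2 with
$$D=\mathbb S,\qquad s_0=0,\qquad h=\ln x,\qquad\beta=h+1 .$$
For any $T\ge2$, let $H(x,T)\in\mathcal F_T$ be the event that no particle is stopped by time $T$ and that $\sup_\theta M_T(\theta)\le x/2$. Note that $H(x,T)\subset G_A^T$.

**Proposition 4.1.** *For large $x$, all $T\ge2$ and each $\theta$:*

*(i) $\mathbf P(G_A\setminus H(x,T))\le C(\Psi(T^\kappa)+\ln^2x)/x$.*

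*(ii) On $H(x,T)$, we have $\mathbf P(Z(\theta)>x\mid\mathcal F_T)\le CW_T(\theta)/x$.*

*(iii) $\sup_T\mathbf E[M_T(\theta)^2]=o(x)$ as $x\to\infty$.*

*Proof.* Let $L:=\lceil\log_2T\rceil$, $t_0:=0$, and $t_k:=2^{k-L}T$ for $1\le k\le L$. Let $\Delta_k:=M_{t_{k+1}}-M_{t_k}$.

*Step (I) (Part (i) for $d\ge3$).* On $G_A$, particles can only be stopped at the level $V^*=-h$. By (2.4) and (2.7), the expected number stopped at this level during $(t_k,t_{k+1}]$ is at most $C(1+t_k)^{\kappa-1/2}/x$. The sum over $k<L$ is at most $C\Psi(T^\kappa)/x$.

Next, (2.8) and Lemma 2.4 with $t=t_k\vee1$ give
$$\mathbf E\big[\sup\nolimits_{\mathbb S}\Delta_k^2\big]\le Cx(1+t_k)^{\kappa-1/2}.\tag{4.1}$$
Both bounds hold for every $d\ge2$. If $d\ge3$, Minkowski's inequality yields $\mathbf E[\sup|M_T-M_0|^2]\le CxT^{\kappa-1/2}$. Since $M_0=h+1\le x/8$, part (i) follows from Chebyshev's inequality.

*Step (II) (Part (i) for $d=2$).* Now all scales contribute equally to (4.1), and we must show that large increments do not pile up in one direction. We may assume $L\le x/16$, since otherwise the claim is trivial.

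Let $k_0$ be the first index with $t_{k_0}\ge x^{16}$, or $k_0:=L$ if there is none. Then $k_0\le C\ln x$. By (4.1), outside an event of probability $C(\ln^2x+L)/x$,
$$\sup\nolimits_{\mathbb S}|M_{t_{k_0}}|\le x/4\qquad\text{and}\qquad\max_{k<L}\sup\nolimits_{\mathbb S}|\Delta_k|\le x/8.\tag{4.2}$$

For $k_0\le k<L$, let $J_k$ be the union of the caps of $\mathcal D_{t_k}$ on which $\sup|M_{t_k}-M_{t_{k_0}}|>1$. This set is $\mathcal F_{t_k}$-measurable. By (2.8) and Lemma 2.4,
$$\mathbf E|J_k|\le Cx\,t_{k_0}^{-1/2}\le Cx^{-7}.$$

We also need the second moment of $W^*_{t,t}(\theta)$. Consider a particle active at time $s\le t$, located at $z$, and let $U=V^\theta+h$. The conditional mean of the contribution of its descendants is at most
$$Ce^{-V^\theta}(1+U)(1+t-s)^{-1/2}\big(1+|z^\perp|/\sqrt t\big)^{2d}.$$
A Brownian motion started from $h$ and killed at $0$ has density at most $Chr\,s^{-3/2}$ at the point $r$ at time $s$. Decompose pairs of particles at their last common ancestor and apply (2.3). This gives
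$$\mathbf E[W^*_{t,t}(\theta)^2]\le Cxh\Big(t^{-3/2}+\int_0^t\frac{ds}{(1+s)^{3/2}(1+t-s)}\Big)\le\frac{Cx^2}t .$$

By (2.8), Lemma 2.4 and the Cauchy–Schwarz inequality,
$$\mathbf E\big[\sup\nolimits_{J_k}\Delta_k^2\big]\le Cx\sqrt{t_k}\ \mathbf E\int_{J_k}W^*_{t_k,t_k}(\theta)\,d\theta\le Cx^2(\mathbf E|J_k|)^{1/2}\le C/x .$$
So, outside an event of probability $CL/x$, we have $|\Delta_k|\le1$ on $J_k$ for all $k_0\le k<L$.

Suppose that this and (4.2) hold. Given $\theta$, take the last $k\in[k_0,L]$ with $|M_{t_k}(\theta)-M_{t_{k_0}}(\theta)|\le1$. Then $\theta\in J_i$ for $k<i<L$. Hence $M_T(\theta)\le x/4+1+x/8+L\le x/2$, which proves (i).

*Step (III) (Parts (ii) and (iii)).* On $H(x,T)$, continue the martingale after time $T$, but stop particles only when $V^\theta=-h$. Given $\mathcal F_T$, some particle is stopped with probability at most $W_T(\theta)/x$. If none is stopped, the limit of the martingale is $Z(\theta)$.

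The proof of Lemma 2.4 without derivatives in $\theta$ needs no bound on $|z|$ or on time. It bounds the conditional variance of this limit by $CxW_T(\theta)$. Since $M_T(\theta)\le x/2$, Chebyshev's inequality gives (ii).

For (iii), the same computation with $U=V+h$ gives
$$\mathbf E[M_T(\theta)^2]\le(h+1)^2+Cx\int_0^\infty\mathbf E^\theta\Big[(1+U_s)^2e^{-U_s};\ \zeta>s,\ \min_{[0,s]}U>0\Big]ds .$$
By (2.7) and (2.9), the integral over $s>s_1$ is at most $Cs_1^{-1/2}$. For fixed $s_1$, the remaining part tends to $0$, because there $U_s\ge h-b(s_1)\to\infty$. $\square$

*Proof of Theorem 1.1 when (1.1) holds.* For $y\ge2^\kappa$, take $T:=y^{1/\kappa}$ and $H:=H(x,T)$. By Proposition 4.1 and Lemma 2.3,
$$\mathbf E[1\wedge y\Lambda(x);\,G_A]\le\mathbf P(G_A\setminus H)+\frac{Cy}x\,\mathbf E[W_T(\theta);\,H]\le C\,\frac{\Psi(y)+\ln^2x}x .$$
Choose $x=2^j$ and $y=y_j:=2^\kappa\vee\Phi(2^{j+1})$. By (1.1), the right-hand side is summable in $j$. So $\sum_jy_j\Lambda(2^j)<\infty$ almost surely on $G_A$. Finally,
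$$\int_{\mathbb S}\Phi(Z(\theta))\,d\theta\le\Phi(1)|\mathbb S|+\sum_{j\ge0}y_j\Lambda(2^j),$$
and we conclude by (2.6). $\square$

*Proof of Theorem 1.1 when (1.1) fails.* It suffices to treat one set $U$ from a countable base. Fix a cap $D\subset U$ of positive radius. Since $\Phi$ is unbounded, we can set
$$t_n:=2^n,\qquad x_n:=1+\inf\{x\ge1:\Phi(x)\ge t_n^\kappa\}.$$
Then $\Phi(x_n)\ge t_n^\kappa$ and $x_n\uparrow\infty$. We have
$$\Psi(y)\le C+C\sum_nt_n^{\kappa-1/2}\mathbf 1_{\{t_n^\kappa\le y\}},$$
so the failure of (1.1) implies $\sum_nt_n^{\kappa-1/2}/x_n=\infty$.

Fix $\varepsilon>0$, and choose $\eta\in(0,1)$ with $\mathbf P(Z(\theta)<\eta)\le\varepsilon$. The indices with $x_n/\eta>t_n^d$ contribute a finite amount to the series, and we discard them. By Proposition 3.3, $D$ contains infinitely many $(t_n,x_n/\eta)$-peaks.

Fix a large $N$, and consider the first splitting time that creates such a peak $\theta_0$ with $n\ge N$. This is a finite stopping time, and $D(\theta_0,t_n^{-1/2})\subset U$. The limit field $Z'$ of one of the two children is a copy of $Z$, independent of the past. By Fact 2.1(i), $Z\ge(x_n/\eta)Z'$ almost everywhere on this cap.

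With probability at least $1-2\varepsilon$, we have $Z'\ge\eta$ on half of the cap. In that case
$$\int_U\Phi(Z)\mathbf 1_{\{Z\ge x_N\}}\,d\theta\ge c,$$
where $c$ depends only on $d$. Since $\varepsilon$ is arbitrary, this holds almost surely for all large $N$. By dominated convergence, $\int_U\Phi(Z)\,d\theta$ cannot be finite. $\square$

Corollary 1.2 follows at once, since the functions appearing in it are locally bounded and eventually increasing.

## 5. Proof of Theorem 1.3

Let $T$ be as in (3.1). Fix $\delta\in(0,1)$ and set $t:=\delta T$. Let $M$ and $H:=H(x,t)$ be as in Section 4. Constants may now depend on $\lambda$. By Proposition 4.1(i),
$$\limsup_{x\to\infty}\mathbf P(G_A\setminus H)\le C\delta^{\kappa-1/2}.\tag{5.1}$$
For $u\in\mathcal N_t$, let $\Lambda_u:=|\{Z_u>x\}|$, with $Z_u$ as in (2.1). These variables are independent given $\mathcal F_t$.

*Step (I) (One subtree is responsible for each high value).* We claim that
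$$\lim_{x\to\infty}T^\kappa\,\mathbf E\Big[\Big|\Lambda(x)-\sum_u\Lambda_u\Big|;\,H\Big]=0.\tag{5.2}$$
Fix $\theta$ and omit it from the notation. Let
$$\nu:=\#\{u:Z_u>x\},\qquad\mathcal E:=\mathbf E\big[|\mathbf 1_{\{Z>x\}}-\nu|\mid\mathcal F_t\big].$$
On $H$, Proposition 4.1(ii) and Fact 2.1(ii) give $\mathcal E\le CW_t/x$.

We improve this bound on $H\cap\{M_t\le\eta x\}$, where $e^{-V_u}\le W_t\le M_t\le\eta x$. Conditionally on $\mathcal F_t$, Fact 2.1(ii) gives, for $r>0$,
$$\sum_u\mathbf P(Z_u>r)\le\frac{CW_t}r,\qquad\sum_u\mathbf E[Z_u;Z_u\le x]\le CM_t,\qquad\sum_u\mathbf E[Z_u^2;Z_u\le r]\le CrW_t .$$
In particular, $(\nu-1)_+\le\nu(\nu-1)$ has conditional mean at most $C\eta W_t/x$.

Fix $\varepsilon\in(0,\frac12)$, and take $\eta\le\varepsilon^3$ small enough. If $\nu=0$ and $Z>x$, one of the following occurs.

- Some $Z_u$ lies in $((1-\varepsilon)x,x]$. By Fact 2.1(ii), this has conditional probability at most $3\varepsilon W_t/x$.
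- All $Z_u$ are at most $\varepsilon x$, and their sum exceeds $x$. By Chebyshev's inequality, this has conditional probability at most $C\varepsilon W_t/x$.
- Some $Z_u$ exceeds $\varepsilon x$, and the other terms, each at most $x$, sum to more than $\varepsilon x$. By independence and Markov's inequality, this has conditional probability at most $C\eta\varepsilon^{-2}W_t/x$.

Hence $\mathcal E\le C\varepsilon W_t/x$ on $H\cap\{M_t\le\eta x\}$.

On $H$ we also have $\sqrt t\,W_t\le KM_t+\sqrt t\sum_{\rm irr}e^{-V_u}$. By Proposition 4.1(iii), $\mathbf E[M_t;\,M_t>\eta x]\to0$. Together with Lemma 2.3, this gives
$$\limsup_{x\to\infty}T^\kappa\,\mathbf E[\mathcal E;\,H]\le C\delta^{-1/2}(\varepsilon+K^{-1}).$$
Let $\varepsilon\to0$ and $K\to\infty$. The expectation does not depend on $\theta$, so (5.2) follows.

*Step (II) (Removing the conditioning).* Let $\varphi(a):=(1-e^{-\lambda a})/a$, with $\varphi(0):=\lambda$. Define
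$$\mu_u:=\mathbf E\big[1-e^{-\lambda T^\kappa\Lambda_u}\mid\mathcal F_t\big]=\int_{\mathbb S}T^\kappa\,\mathbf E\big[\varphi(T^\kappa\Lambda_u)\mathbf 1_{\{Z_u(\theta)>x\}}\mid\mathcal F_t\big]\,d\theta .$$
The integrand is at most $C\sqrt T\,e^{-V_u^\theta(t)}$. For fixed $K$, the directions for which $u$ is regular contribute at most $C\sqrt Te^{-\sqrt t/K}$ to $\mu_u$. By Lemma 2.3, the other directions contribute to $\sum_u\mu_u$ an amount whose mean on $G_A$ is at most $C\delta^{-1/2}/K+o(1)$. In particular, $\max_u\mu_u\to0$ in probability on $G_A$.

Let $F(\delta,v,w):=\mathbf E\,\varphi(\mathcal A(\delta,v,w))$. Proposition 3.1 allows arbitrary convergent starting points, so it holds uniformly on compact sets of $(v,w)$. Thus, uniformly over $K$-regular pairs $(u,\theta)$, the integrand equals
$$\sqrt T\,e^{-V_u}\Big(F\big(\delta,V_u/\sqrt T,X_u^\perp(t)/\sqrt T\big)+o(1)\Big).\tag{5.3}$$

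*Step (III) (The constant).* We claim that
$$|F(\delta,v,w)-c_d\lambda^\alpha v|\le C\delta^{3/4}+v\,\epsilon(\delta,v,w),\tag{5.4}$$
where $\epsilon$ is bounded and tends to $0$ as $(\delta,v,w)\to0$.

Since $\kappa\ge1$, we have $\varphi(a)\le C\min(1,a^{-3/(4\kappa)})$. Also $\mathcal A\ge\omega(2\mathbf e/(\delta+\tau))^\kappa$. Hence
$$\mathbf E[\varphi(\mathcal A)\mid\tau=r]\le C\min\big(1,(\delta+r)^{3/4}\big).$$
So $\{\tau\le\delta\}$ contributes at most $C\delta^{3/4}$ to $F$. The density of $\tau$ is $v(2\pi r^3)^{-1/2}e^{-v^2/(2r)}$. The contribution of $\{\tau>\delta\}$, divided by $v$, is therefore bounded. By dominated convergence, it tends to
$$\int_0^\infty\mathbf E\,\varphi\big(\omega(2G/r)^\kappa\big)\frac{dr}{\sqrt{2\pi r^3}},$$
where $G:=\mathbf e+|\mathbf g|^2/2$ has the Gamma law with parameter $\kappa+1$.

Substitute $a=\omega(2G/r)^\kappa$, and use $1/(2\kappa)=1-\alpha$. The integral becomes
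$$\frac{\mathbf E[G^{-1/2}]\,\omega^{\alpha-1}}{\sqrt\pi\,(d-1)}\int_0^\infty\frac{1-e^{-\lambda a}}{a^{1+\alpha}}\,da=\frac{\Gamma(d/2)\,\omega^{\alpha-1}\,\Gamma(1-\alpha)}{\sqrt\pi\,(d-2)\,\Gamma(\kappa+1)}\,\lambda^\alpha .$$
Since $\omega\Gamma(\kappa+1)=\pi^\kappa$, this equals $c_d\lambda^\alpha$, which proves (5.4).

*Step (IV) (Conclusion).* Insert (5.4) into (5.3), sum over $u$, integrate in $\theta$, and take expectations on $G_A$. By Lemma 2.3, the term $C\delta^{3/4}$ contributes at most $C\delta^{1/4}$.

For the term containing $\epsilon$, distinguish the particles that are $\delta^{-1/4}$-regular. They satisfy $v,|w|\le\delta^{1/4}$, so $\epsilon$ is small for them. The others contribute at most $C\delta^{1/4}+o(1)$. Letting $x\to\infty$, then $K\to\infty$, then $\delta\to0$, we obtain
$$\lim_{\delta\to0}\limsup_{x\to\infty}\mathbf E\Big[\Big|\sum_u\mu_u-c_d\lambda^\alpha\int_{\mathbb S}Z_t(\theta)\,d\theta\Big|;\,G_A\Big]=0.\tag{5.5}$$

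By conditional independence,
$$\mathbf E\Big[\exp\Big(-\lambda T^\kappa\sum_u\Lambda_u\Big)\,\Big|\,\mathcal F_t\Big]=\prod_u(1-\mu_u).$$
This product differs from $\exp(-\sum_u\mu_u)$ by at most $\sum_u\mu_u^2$, which tends to $0$ in probability on $G_A$. Combine this with (5.1), (5.2), (5.5) and Fact 2.1(iii). The theorem follows on letting $x\to\infty$, then $\delta\to0$, then $A\to\infty$. $\square$

## 6. Proof of Theorem 1.4

In this section, $t=t_n:=2^n$.

*Step (I) (Upper bound in (i)).* For $h\in\mathbb R$, let $E_n(h)$ be the set of $\theta$ such that $I_s(\theta)\le-h$ for some $s\in[t,2t]$. By (2.3) and Lemma 2.3,
$$\mathbf P(\theta\in E_n(h),\,G_A)\le e^{-h}\,\mathbf E[W_t(\theta);\,G_A^t]\le Ce^{-h}t^{-1/2}.\tag{6.1}$$

Suppose that $|h|\le d\ln t$, that $G_A$ holds, and that a particle located at $z$ at time $s$ witnesses $\theta\in E_n(h)$. Then
$$|V^\theta|\le C\ln t,\qquad|z^\perp|^2\le2|z|(V^\theta-V^*)\le Ct\ln t .$$
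Let $\varepsilon_n:=(t\ln t)^{-1/2}$. By (2.2),
$$D(\theta,\varepsilon_n)\subset E_n(h-C).\tag{6.2}$$

Take $h=-a\ln t$ and a maximal family of disjoint caps of radius $\varepsilon_n$ centred in $E_n(h)$. The doubled caps cover $E_n(h)$. By (6.1) and (6.2), their expected number on $G_A$ is at most $Ct^{(d-2+2a)/2}(\ln t)^\kappa$.

The set $\{\liminf I_t/\ln t<a\}$ is contained in $\limsup_nE_n(-a\ln t_n)$. So it has dimension at most $d-2+2a$ almost surely. Applying this to values decreasing to $a$ proves the upper bound. Applying it to values increasing to $a$ shows that
$$\mathcal H^{\gamma}\big(\{\liminf I_t/\ln t<a\}\big)=0,\qquad\gamma:=d-2+2a,\tag{6.3}$$
where $\mathcal H^\gamma$ denotes Hausdorff measure.

*Step (II) (Lower bounds).* We use the mass transference principle of Beresnevich and Velani [2], in the following form. Let $0<\gamma<d-1$ and $r_i\to0$. If $\limsup_iD(\theta_i,r_i^{\gamma/(d-1)})$ has full area, then $\mathcal H^\gamma(\limsup_iD(\theta_i,r_i))=\infty$.

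Let $x_n:=e\,t_n^{-a}$ and $\varrho_n:=t_n^{-\gamma/(2d-2)}$. Then $\varrho_n^{d-1}t_n^{\kappa-1/2}/x_n=1/e$. By Proposition 3.3 and Fubini's theorem, almost surely, almost every $\theta$ lies within $\varrho_n/2$ of a $(t_n,x_n)$-peak for infinitely many $n$.

For each $n$, choose a finite $\varrho_n/2$-net of the set of $(t_n,x_n)$-peaks. Let $E$ be the set of directions lying in infinitely many of the caps of radius $t_n^{-1/2}$ centred at the points of these nets. The principle gives $\mathcal H^\gamma(E)=\infty$. Every $\theta\in E$ satisfies $\liminf I_t(\theta)/\ln t\le a$. Together with (6.3), this proves (i).

If $\theta$ lies within $t_n^{-1/2}$ of a $(t_n,e)$-peak, then $Z_s(\theta)$ has a jump of size at least $e$ at the corresponding splitting time. If this happens for infinitely many $n$, there is no finite limit. For $d\ge3$, the case $a=0$ therefore gives the lower bound in (ii).

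For every $d\ge2$ and every $N$, Proposition 3.3 shows that the open caps of radius $t_n^{-1/2}$ around the $(t_n,e)$-peaks, $n\ge N$, have a dense union. Density in (ii) follows from Baire's theorem.

*Step (III) (Upper bound in (ii)).* Fix $\varepsilon\in(0,\frac12)$. Call $D\in\mathcal D_t$ *bad* if
$$\sup_{s\in[t,2t]}\sup_D|Z_s-Z_t|>t^{-\varepsilon}.$$
Use the martingale of Section 2.2 with this cap $D$, and with $s_0=t$, $h=-\varepsilon\ln t$ and $\beta=0$. On $G_A$, it coincides with $Z_s$ for $s\le2t$, unless $E_n(h)$ meets $D$. By (6.1) and (6.2), the latter occurs together with $G_A$ with probability at most $C(\ln t)^\kappa t^{\varepsilon-1/2}$.

The process $\sup_D|M_s-M_t|$, $s\ge t$, is a submartingale. Doob's inequality, (2.8) and Lemma 2.4 give
$$\mathbf P\Big(\sup_{s\in[t,2t]}\sup_D|M_s-M_t|>t^{-\varepsilon}\Big)\le C(\ln t)^2\,t^{\varepsilon-1/2}.$$
Hence the expected number of bad caps on $G_A$ is at most $C(\ln t)^{\kappa+2}\,t^{(d-2)/2+\varepsilon}$.

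The directions lying in bad caps for infinitely many $n$ thus form a set of dimension at most $d-2+2\varepsilon$. In every other direction, $Z_t(\theta)$ has a finite limit, because $\sum_nt_n^{-\varepsilon}<\infty$. Letting $\varepsilon\to0$ and $A\to\infty$ completes the proof. $\square$
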